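\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ti}{\theta_{\rm inc}}
\newcommand{\ts}{\theta_{\rm sep}}

\begin{document}

\title{Exact spin thresholds and a reverse chirp for nearly
horizon-skimming orbits in Kerr spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rapidly rotating black hole has bound orbits whose angular momentum
$L_z$ grows with inclination at fixed latus rectum $p$ and eccentricity
$e$. These ``nearly horizon-skimming'' orbits have so far been mapped
numerically. We determine them analytically for every spin, eccentricity
and inclination. An orbit belongs to this class if and only if its polar
motion, timed from infinity, is slower at periastron than at apastron.
Such orbits exist at eccentricity $e$ exactly when the spin $a$ exceeds a
value $a_c(e)$ fixed by a cubic equation. This value rises strictly from
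$0.952412M$ at $e=0$ and approaches $M$ as $M[1-(1-e)^4/4]$. We also find
the exact range of allowed inclinations and prove the sharp bound $p<2M$.
Although these orbits were thought unlikely to mark the gravitational
waveform, we show that they have a qualitative signature. Under mild
assumptions on the fluxes, whose values are not needed, an adiabatic
inspiral that ends on such an orbit ends with a reverse chirp of its polar
frequency. For circular inspirals the converse also holds, apart from a
borderline case.
\end{abstract}

\maketitle

\section{Introduction}

A compact object spiraling into a massive black hole can complete some
$10^5$ strong-field orbits within the band of the LISA detector
\cite{LISA}. Many massive black holes appear to rotate rapidly
\cite{Reynolds}, and disk accretion can bring the spin parameter up to
$a=0.998M$ \cite{Thorne}. It is therefore worth knowing which features of
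these extreme mass ratio inspirals require rapid rotation, and at what spin
they first appear.

One such feature concerns the axial angular momentum $L_z$. Tilting an orbit
of given size and shape ordinarily lowers $L_z$. The reverse happens for the
``horizon-skimming'' orbits that Wilkins \cite{Wilkins} found at $r=M$ for
$a=M$. Hughes \cite{Hughes01} showed that the reversal extends to other
circular (constant-radius) orbits, which he called nearly horizon-skimming
(NHS). By numerically solving a condition at the innermost stable circular
orbit (ISCO) he found the threshold $a\simeq0.952412M$. He attributed the
effect to the locking of the motion to the horizon.

Barausse, Hughes and Rezzolla \cite{BHR} extended the notion to eccentric
orbits, using the condition
$\partial L_z(p,e,\ti)/\partial\ti>0$, where $\ti$ is the inclination. They
scanned the parameter space on a grid and displayed three nested NHS regions
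of the $(p,e)$ plane for $a=0.998M$ and $a=M$. They observed that the
regions vanish below $a=0.9524M$ and stay within $p\lesssim2M$. They also
found that radiation reaction slowly increases the inclination of these
orbits, as it does for ordinary ones, and concluded that a distinctive
imprint on the waveform is unlikely.

Much has since been learned analytically about spherical orbits \cite{Teo}
and about the separatrix between stable and plunging orbits
\cite{Levin,SW,CLL,NgTeo}, and generic adiabatic inspirals can now be
computed from the Teukolsky equation \cite{HWKCK}. A distinctive late-time
signal has been identified for spins extremely close to $M$ \cite{GHW}. As
far as we know, however, the numerical maps of Ref.~\cite{BHR} are still the
best description of the generic NHS family.

Our aim here is to replace those maps with an exact solution. We obtain a
factorized expression for $\partial L_z/\partial\ti$, valid for all stable
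bound orbits. It is positive precisely when the polar motion is slower at
periastron than at apastron. We then prove that NHS orbits of eccentricity
$e$ exist if and only if
\begin{equation}
a>a_c(e)\equiv M\,\frac{[1-\nu^2(1+u_c)]^2}{\sqrt{u_c}},
\quad \nu\equiv\frac{1-e}{2},
\label{ac}
\end{equation}
where $u_c$ is the only root in $(0,1)$ of the cubic equation
\begin{equation}
\frac{1-u}{(1+u)^2}=2\nu^2-\nu^4+\frac{1+\nu}{1-\nu}\,\nu^4u .
\label{cubic}
\end{equation}
The known threshold is the special case $a_c(0)$. We also determine exactly
which inclinations occur, and give sharp bounds on the latus rectum and the
periastron.

We next return to the waveform, and look at the polar frequency
$\Omega_\theta$ instead of the inclination. A late slowing of the polar
motion was seen numerically in circular inspirals with $a=0.998M$
\cite{Hughes01b}. In the study of accretion disks, the vertical epicyclic
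frequency was found to peak outside the ISCO when $a\gtrsim0.952M$
\cite{TS}. We show that both effects are tied to the NHS property, and that
the agreement of the two numbers $0.952$ is exact. More generally, an
inspiral that terminates on an NHS orbit, whether circular or eccentric,
ends with a drop in $\Omega_\theta$.

Section~\ref{sec:orbits} sets up the description of bound orbits that we
need. The NHS criterion is derived in Sec.~\ref{sec:nhs} and the critical
spin in Sec.~\ref{sec:spin}. Sections~\ref{sec:circ} and~\ref{sec:ecc}
follow $\Omega_\theta$ along circular and non-circular inspirals, and
Sec.~\ref{sec:concl} concludes. Three monotonicity proofs are collected in
the Appendix. We use geometrized units and assume $0<a\le M$ and
$0\le e<1$.

\section{Bound stable orbits with given turning points}
\label{sec:orbits}

Let $E$, $L\equiv L_z$ and $Q$ be the specific energy, axial angular
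momentum and Carter constant, and let $K\equiv Q+(L-aE)^2$. In
Boyer-Lindquist coordinates, define
\begin{gather}
s\equiv r^2+a^2,\quad w\equiv r^2+K,\quad \Delta\equiv s-2Mr,\nonumber\\
P\equiv Es-aL,\qquad T\equiv sP/\Delta .
\end{gather}
The zeros of $\Delta$ are the horizon radii $r_\pm$. In Mino time $\lambda$
the geodesic equations include \cite{Carter,Mino}
\begin{subequations}\label{geo}
\begin{align}
\Big(\frac{dr}{d\lambda}\Big)^2&=R\equiv P^2-\Delta w,\\
\Big(\frac{d\theta}{d\lambda}\Big)^2&=K-a^2\cos^2\theta
-\Big(\frac{L}{\sin\theta}-aE\sin\theta\Big)^2,\label{geoth}\\
\frac{dt}{d\lambda}&=T(r)+a(L-aE\sin^2\theta).\label{geot}
\end{align}
\end{subequations}
The quartic $R$ has leading coefficient $E^2-1$, odd part $2Mrw$ and
constant term $-a^2Q$. A future-directed bound orbit outside the horizon has
$P>0$, $E^2<1$ and $Q\ge0$ \cite{Wilkins}.

The periastron and apastron are $r_p=p/(1+e)>r_+$ and $r_a=p/(1-e)$.
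Subscripts $p$ and $a$ denote values at these radii, and a prime denotes
$\partial/\partial r$. An eccentric orbit is stable if $R'(r_p)>0$, and a
circular one if $R''<0$. Equality defines the marginally stable orbits,
which make up the separatrix. As in Ref.~\cite{BHR}, the inclination is
defined through the smallest polar angle reached:
\begin{equation}
x\equiv\cos\ti={\rm sgn}(L)\sin\theta_{\min},\quad
\zeta\equiv a^2(1-x^2).
\end{equation}
We write $\Sigma\equiv r^2+\zeta$ and, for any function $X(r)$,
\begin{equation}
[X]\equiv\frac{X_a-X_p}{r_a^2-r_p^2}.
\end{equation}
For $e=0$ this means $X'/2r$, and other difference quotients are likewise
understood as limits.

\subsection{Radial motion}

Schmidt's expressions for $E$ and $L$ in terms of $(p,e,\ti)$ \cite{Schmidt}
contain nested radicals that obscure the signs of their derivatives. We use
$(r_p,r_a,K)$ instead, with $K\ge0$. Put
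\begin{equation}
F\equiv\sqrt{\Delta w},\qquad G\equiv\sqrt{\Delta/w}=2\,\partial_KF .
\end{equation}
The usual turning-point condition is $P=F$. Since $P$ is linear in $s$, it
is the chord of the curve $F(s)$ between $s_p$ and $s_a$, or its tangent if
$e=0$. Hence
\begin{equation}
E=[F]>0,\qquad aL=s_ps_a[F/s].
\label{EL}
\end{equation}
The function $G$ increases with $r$ outside the horizon, because
$w^2GG'=r(Mr-a^2)+K(r-M)>0$. Write $P=Ew-c$, with $c$ independent of $r$.
Then $G=E-c/w$ at both turning points, so
\begin{equation}
c=w_pw_a[G]>0,\qquad \partial_KE=\frac{c}{2w_pw_a}>0 .
\label{c}
\end{equation}

Stability is governed by the quantity
\begin{equation}
g\equiv(r_p+r_a)\sqrt{w_a}\,[G]
=\frac{\sqrt{\Delta_a}-y\sqrt{\Delta_p}}{r_a-r_p},
\label{g}
\end{equation}
where $y\equiv\sqrt{w_a/w_p}$. It is positive and increases with $K$, since
$\partial_Kg=(r_p+r_a)\sqrt{\Delta_p}/(2yw_p^2)$. Its limit as $K\to\infty$
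is at least $1$, because $(\sqrt\Delta)'\ge1$. With
$D\equiv r_a^2-r_p^2=w_p(y^2-1)$, Eq.~(\ref{EL}) gives
\begin{align}
\frac{R'(r_p)}{2r_p}&=2EF_p-\Big(1-\frac M{r_p}\Big)w_p-\Delta_p\nonumber\\
&=\frac{w_p}{D}\Big\{\Delta_a-\Delta_p-\Big(1-\frac M{r_p}\Big)D\nonumber\\
&\qquad\qquad-(r_a-r_p)^2g^2\Big\}.
\end{align}
The first three terms in braces add up to $M(r_a-r_p)^2/r_p$. Therefore
\begin{equation}
R'(r_p)=2e\,w_p\,(M-r_pg^2),
\label{stab}
\end{equation}
and in the circular limit $R''=-2w(M-rg^2)/r$. In both cases the orbit is
stable if and only if $g<\sqrt{M/r_p}$.

Conversely, suppose that Eq.~(\ref{EL}) yields $Q\ge0$ and
$g\le\sqrt{M/r_p}$. Since $R(0)\le0\le R(r_\pm)$, the polynomial $R$ has two
further roots, counted with multiplicity,
\begin{equation}
0\le r_4\le r_-,\qquad r_+\le r_3\le r_p .
\label{roots}
\end{equation}
The four roots sum to $2M/(1-E^2)$. Thus $E<1$ and $R>0$ on $(r_p,r_a)$, and
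the constants do describe a bound orbit.

\subsection{Inclination}

Let $B\equiv L/x-aEx$, with $B\equiv\sqrt{K-a^2}$ for polar orbits.
Equation~(\ref{geoth}) at $\theta_{\min}$ reads $B^2=K-\zeta$. At the formal
point $r^2=-\zeta$ we thus have $w=B^2$ and $P=-axB$, so that
\begin{equation}
c=B(EB+ax).
\label{cB}
\end{equation}
It follows that $B>0$. Indeed $B\ne0$ because $c>0$. If $B$ were negative,
$B+aEx=L/x\ge0$ would force $x>0$ and $EB+ax\ge ax(1-E^2)>0$, making $c$
negative. (The same argument excludes $L=0$ with $\theta_{\min}\neq0$.)

The inclination is therefore related to $K$ by
\begin{equation}
H(K,x)\equiv ax\sqrt{K-\zeta}+P\big|_{r^2=-\zeta}=0,
\label{H}
\end{equation}
with $E$ and $L$ taken from Eq.~(\ref{EL}). One partial derivative is
\begin{equation}
\partial_xH=\frac{aV}{B},\quad
V\equiv(B+aEx)^2+a^2x^2(1-E^2)>0 .
\label{Hx}
\end{equation}
For the other, note that $2\partial_KP$ is the chord of $G$, which equals
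$E-c(w_p+w_a-w)/(w_pw_a)$. Evaluating it at $w=B^2$ and using
$E+ax/B=c/B^2$, we get
\begin{equation}
\partial_KH=\frac{c\,\Sigma_p\Sigma_a}{2B^2w_pw_a}>0 .
\label{HK}
\end{equation}
At fixed turning points, then,
\begin{equation}
\frac{\partial K}{\partial x}=-\frac{2aBVw_pw_a}{c\,\Sigma_p\Sigma_a}<0,
\quad
\frac{\partial E}{\partial x}=-\frac{aBV}{\Sigma_p\Sigma_a}<0 .
\label{Kx}
\end{equation}
Stability was not used in deriving these formulas.

Now start from any stable or marginally stable orbit and lower $K$. Both $g$
and $E$ decrease, so the orbit is stable and bound, and $x$ increases. By
Eqs.~(\ref{c}) and (\ref{cB}), $B$ stays away from zero. Since $B^2\le K$,
we must arrive at $x=1$ before $K=0$. This prograde equatorial orbit is
unique, because $H(K,1)$ has positive slope at each of its zeros. Hence
\emph{the stable orbits with given $(p,e)$ form a single family, which
begins at $\ti=0$ and along which $K$, $E$ and $g$ increase strictly with
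$\ti$.} The family ends either at $\ti=\pi$ or at an angle $\ts$ where
$g=\sqrt{M/r_p}$.

We shall also need the fact that \emph{$\ts$ increases strictly with $p$ at
fixed $e$} (cf.\ Refs.~\cite{BHR,SW}). To prove it, note that on the
separatrix
\begin{equation}
F-P=-\frac{R}{F+P}=(s-s_p)^2(s-s_a)\,h(s),
\end{equation}
with $h>0$ on $[s_p,s_a]$. The second divided difference
$S\equiv F[s_p,s_p,s_a]$ is a positive multiple of $M-r_pg^2$. Where it
vanishes we have $\partial_KS<0$, $\partial S/\partial s_p=2h_p>0$ and
$\partial S/\partial s_a=h_a>0$. So $K$ grows along the separatrix with
either turning point. If only $r_p$ is varied, the displacement of the
contact point does not change the line $P$ to first order, since $P$ is
tangent there, and $dK/dx$ is given by Eq.~(\ref{Kx}). If only $r_a$ is
varied, $P$ remains the tangent at $s_p$, and $dK/dx$ is given by
Eq.~(\ref{Kx}) with $r_a$ replaced by $r_p$. In both cases $x$ decreases,
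which proves the claim. In particular, raising $p$ at fixed $e$ and $\ti$
never destabilizes an orbit, and the stable orbits fill a half-line
$p>p_{\rm sep}(e,\ti)$.

\section{An exact criterion for nearly horizon-skimming orbits}
\label{sec:nhs}

We call an orbit NHS if $\partial L(p,e,x)/\partial x<0$. This is the
definition of Ref.~\cite{BHR}, in a form that also applies at $\ti=0$. NHS
orbits are understood to be stable unless we say that they lie on the
separatrix.

At the turning points $T=s/G$. Differentiating Eq.~(\ref{EL}) therefore
gives
\begin{equation}
2a\,\partial_KL=s_ps_a[G/s]=-G_pG_a[T].
\label{LK}
\end{equation}
Together with Eq.~(\ref{Kx}) this yields
\begin{equation}
\frac{\partial L}{\partial\ti}=
\sin\ti\;\frac{BV\,P_pP_a}{c\,\Sigma_p\Sigma_a}\;
\frac{T(r_p)-T(r_a)}{r_a^2-r_p^2}.
\label{main}
\end{equation}
The middle factor is positive. Thus \emph{an eccentric orbit is NHS if and
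only if $T(r_p)>T(r_a)$, and a circular orbit if and only if $T'(r)<0$.}
By Eqs.~(\ref{geoth}) and (\ref{geot}), $|d\theta/dt|$ depends on $r$ only
through $T$, and decreases when $T$ increases. NHS orbits are therefore
those that cross a given latitude more slowly at periastron than at
apastron. This gives a precise form to the locking picture of
Ref.~\cite{Hughes01}.

Since $s_p[G/s]=[G]-G_a/s_a$, the criterion can be expressed through $g$. An
orbit is both NHS and stable exactly when
\begin{equation}
g_*\equiv\frac{(r_p+r_a)\sqrt{\Delta_a}}{r_a^2+a^2}\;<\;g\;<\;
\sqrt{\frac{M}{r_p}} .
\label{window}
\end{equation}
Only $g$ depends on the inclination, and it is increasing. So
$\partial L/\partial\ti$ changes sign at most once along a family, and then
from negative to positive.

The whole dependence of $L$ on $K$ is simple in the variable
$Y\equiv\sqrt{w_p}+\sqrt{w_a}$. Substituting $2\sqrt{w_a}=Y+D/Y$ and
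$2\sqrt{w_p}=Y-D/Y$ in Eq.~(\ref{EL}), we find
\begin{gather}
aL=\ell_-Y+\ell_+/Y,\label{LY}\\
\ell_-\equiv\tfrac12s_ps_a\big[\sqrt\Delta/s\big],\quad
\ell_+\equiv\tfrac12\big(s_p\sqrt{\Delta_a}+s_a\sqrt{\Delta_p}\big).
\nonumber
\end{gather}
If $\partial_KL\ge0$ for some $K$, then $\ell_->0$ and $L>0$ for all $K$. In
that case the whole family is prograde and ends on the separatrix.

We can now describe the three regions of Ref.~\cite{BHR}. Among the points
$(p,e)$ that admit stable orbits, with ``eq'' and ``max'' labeling the two
ends of the family, they are as follows.
\begin{itemize}
\item \textit{Region A} (NHS at every inclination) is $g_{\rm eq}>g_*$.
\item \textit{Region B} ($L_{\rm max}>L_{\rm eq}$) is
$\ell_-Y_{\rm eq}Y_{\rm max}>\ell_+$.
\item \textit{Region C} (NHS at some inclination) is $g_*<\sqrt{M/r_p}$,
that is,
\begin{equation}
r_p\,(r_p+r_a)^2\,\Delta_a<M\,(r_a^2+a^2)^2 .
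\label{C}
\end{equation}
\end{itemize}

It remains to see how the criterion depends on $p$. By Eq.~(\ref{LK}), an
orbit is NHS when the mean of
\begin{equation}
\omega\equiv r\,\partial_r\ln\frac{G^2}{s^2}
=\frac{r}{r-r_+}+\frac{r}{r-r_-}-\frac{4r^2}{s}-\frac{2r^2}{w}
\label{omega}
\end{equation}
over $\ln r_p\le\ln r\le\ln r_a$ is positive. Each of the four terms, with
its sign, decreases with $r$. We show in the Appendix that $K/p^2$ decreases
with $p$ at fixed $e$ and $\ti$. Each term therefore also decreases with $p$
at fixed $r/p$, and so does the mean. Consequently \emph{the NHS orbits of
given $e$ and $\ti$, if there are any, fill a single interval of $p$ that
begins at $p_{\rm sep}$.}

\section{The critical spin}
\label{sec:spin}

Fix $e$ and introduce
\begin{equation}
\rho\equiv\frac{r_a}{r_p}=\frac1\nu-1,\quad
u\equiv\frac{a^2}{r_p^2}<1,\quad \sigma\equiv\rho^2+u .
\end{equation}
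Inequality (\ref{C}) is linear in $M$ and becomes
\begin{equation}
\frac{r_p}{M}<f(u,\rho)\equiv\frac{\sigma}{(1+\rho)^2}+\frac{2\rho}{\sigma},
\label{f}
\end{equation}
or $a/M<\sqrt u\,f$. We have
\begin{equation}
\tfrac12\,\partial_\rho f=\frac{\rho-u}{(1+\rho)^3}
-\frac{\rho^2-u}{\sigma^2}<0,
\label{frho}
\end{equation}
because $\rho^2-u\ge\rho(\rho-u)$ and $\sigma^2<\rho(1+\rho)^3$. As $f\to1$
for $\rho\to\infty$, it follows that $f>1$. Moreover $\sqrt u\,f$ increases
with $u$ on $(0,1)$, since $\sqrt u/\sigma$ does. The equation
\begin{equation}
a/M=\sqrt u\,f(u,\rho)
\label{au}
\end{equation}
thus has one solution $u_C\in(0,1)$, which increases with $a$. Condition
(\ref{C}) is then $p<p_C\equiv(1+e)a/\sqrt{u_C}$.

\subsection{Critical orbits}

Call a marginally stable orbit \emph{critical} if $p=p_C$. For such an orbit
$g_*=g=\sqrt{M/r_p}$. In this subsection we use $r_p$ as the unit of length,
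so that $M=1/f$, $\Delta_a=M\nu^2\sigma^2$ and $\Delta_p=1+u-2M$. The
equality $T_p=T_a$ gives
\begin{equation}
\frac{w_p}{w_a}=\frac{\sigma^2\Delta_p}{(1+u)^2\Delta_a}
=\frac{(1+u)f-2}{\nu^2(1+u)^2}.
\label{ratio}
\end{equation}
Subtract both sides from $1$ and use $w_a-w_p=\rho^2-1$ and
$\sigma-\rho(1+u)=(\rho-1)(\rho-u)$. A factor $\rho^2-1$ cancels, leaving
\begin{equation}
K+\rho^2=w_a=\frac{(1+u)^2\,\sigma}{(1-u)(1+\rho)^2-(1+u)^2},
\label{Kcrit}
\end{equation}
which extends to $e=0$ by continuity.

On the separatrix $R=(1-E^2)(r-1)^2(\rho-r)(r-r_4)$. Put
$\alpha\equiv2+\rho$ and $\beta\equiv1+2\rho$. Matching the odd part and the
constant term of $R$ gives
\begin{gather}
1-E^2=M\nu^2(\beta-K),\quad a^2Q=M\nu^2\rho\,(\alpha K-\rho),\nonumber\\
r_4=\frac{\alpha K-\rho}{\beta-K}.
\label{r4}
\end{gather}
Hence $Q\ge0$ if and only if $K\ge\rho/\alpha$, or
$w_a\ge\rho(1+\rho)^2/\alpha$. On inserting Eq.~(\ref{Kcrit}), the case of
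equality becomes the cubic (\ref{cubic}). The left side of that equation
falls from $1$ to $0$ on $0<u<1$. The right side starts below $1$ and
increases with both $u$ and $\nu$. So the root $u_c$ is unique and increases
with $e$, and $Q>0$ means $u>u_c$.

Conversely, every $u\ge u_c$ with $\sqrt u\,f\le1$ gives a critical orbit.
Raise $u$ from $u_c$. While the denominator in Eq.~(\ref{Kcrit}) is
positive, $K$ increases, and Eq.~(\ref{ratio}) gives $\Delta_p>0$. With
$f>1$ this means $r_p>r_+$, so there is an orbit by the argument around
Eq.~(\ref{roots}). The denominator cannot reach zero while $a\le M$, because
$g=f^{-1/2}<1$ is incompatible with $K\to\infty$.

To find the inclination $\theta_C$ of the critical orbit, we evaluate $R$ at
the formal point $r^2=-\zeta$. For any bound orbit,
\begin{equation}
R(i\sqrt\zeta)=2iM\sqrt\zeta\,B^2 .
\label{Rim}
\end{equation}
The vanishing of the real part gives
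\begin{equation}
\zeta^2-(\beta+\alpha r_4)\,\zeta+\rho\,r_4=0,\qquad
\sin^2\theta_C=\zeta/u .
\label{thC}
\end{equation}
The smaller root is the relevant one, by Eq.~(\ref{zb}) of the Appendix, and
$\theta_C<\pi/2$ by Eq.~(\ref{LY}). Equations (\ref{au}), (\ref{Kcrit}),
(\ref{r4}) and (\ref{thC}) give $a$ and $\theta_C$ explicitly in terms of
$u$.

\subsection{Existence and sharp bounds}

Suppose that an NHS orbit exists with parameters $(p,e,\ti)$. Then $p<p_C$
and $\ti<\ts(p)$. Follow the separatrix from $p$ up to $p_C$. The angle
$\ts$ increases, but remains below $\pi/2$ by Eq.~(\ref{LY}). We therefore
arrive at a critical orbit with $\theta_C>\ti\ge0$. It has $Q>0$, so
$u_C>u_c$.

Suppose instead that $u_C>u_c$, and follow the separatrix down from $p_C$.
The angle $\ts$ decreases continuously from $\theta_C>0$, and every orbit
encountered has $g>g_*$. Raising $p$ slightly at fixed inclination turns it
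into a stable NHS orbit. If $\ts$ reaches zero, this produces every
inclination in $[0,\theta_C)$. If it does not, the separatrix continues
until $r_p\to r_+$. In that limit the mean of $\omega\ge r/(r-r_+)-6$
diverges, so the entire family is NHS, and it supplies the remaining
inclinations.

The Appendix shows that Eq.~(\ref{au}) at $u=u_c$ reduces to the spin $a_c$
of Eq.~(\ref{ac}). We have thus established our main result:

\emph{NHS orbits of eccentricity $e$ exist if and only if $a>a_c(e)$. Their
inclinations fill exactly the range $0\le\ti<\theta_C(a,e)$.}

Since $\ti=0$ is included, Regions \textit{A}, \textit{B} and \textit{C}
all reach a given eccentricity at the same spin. We also prove in the
Appendix that $\theta_C$ increases strictly with $a$. The parametric
formulas above therefore give the threshold spin for any prescribed pair
$(e,\ti)$. Finally, we prove there that $a_c$ increases strictly with $e$
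and that
\begin{equation}
\frac{a_c(e)}{M}=1-\frac{(1-e)^4}{4}+O\big((1-e)^5\big).
\label{asym}
\end{equation}
For $a_c(0)<a<M$ the eccentricity of NHS orbits is thus bounded by the
solution of $a_c(e)=a$. This bound is about $0.67$ for $a=0.998M$, and
behaves as $1-\sqrt2\,(1-a/M)^{1/4}$ near extremality.

The lowest threshold over all eccentricities and inclinations is
\begin{equation}
\frac{a_c(0)}{M}=\frac{(3-u_0)^2}{16\sqrt{u_0}},\quad
3u_0^3+13u_0^2+33u_0=9 .
\label{a0}
\end{equation}
Here $u_0\simeq0.247267$, which gives $a_c(0)\simeq0.952412M$. This agrees
with all six digits found numerically in Ref.~\cite{Hughes01}. Other values
are listed in Table~\ref{tab}. As an example of the inclination formula,
circular NHS orbits of an extremal hole extend to $p_C\simeq1.880M$ and
$\theta_C\simeq40.1^\circ$.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|}
\hline
$e$ & $u_c$ & $a_c/M$ & $p_C/M$\\
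\hline
0   & 0.2473 & 0.95241 & 1.915\\
0.2 & 0.3881 & 0.97138 & 1.871\\
0.4 & 0.5607 & 0.98662 & 1.845\\
0.6 & 0.7534 & 0.99615 & 1.836\\
0.8 & 0.9258 & 0.99967 & 1.870\\
\hline
\end{tabular}
\caption{Values of Eqs.~(\ref{ac}) and (\ref{cubic}). The last column is the
latus rectum at which NHS orbits first appear.\label{tab}}
\end{table}

The size of NHS orbits can be bounded as well. Any such orbit obeys
Eq.~(\ref{f}) with $u_0<u<1$. Writing $\eta\equiv\rho-1\ge0$, direct
expansion gives
\begin{multline}
\rho\sigma(1+\rho)^2\Big(1+\frac1\rho-f\Big)\\
=(6u-1-u^2)\rho+2\eta^2+(3-u)\eta^3+\eta^4 .
\end{multline}
This is positive, because $u_0>3-2\sqrt2$. Hence $r_p<(1+1/\rho)M$. In
addition $f(u,\rho)\le f(u,1)<f(u_0,1)$, by Eq.~(\ref{frho}) and because
$f(u,1)$ decreases on $(0,1)$. Since $p=2\rho r_p/(1+\rho)$, \emph{every NHS
orbit satisfies}
\begin{equation}
p<2M,\qquad r_p<f(u_0,1)\,M\simeq1.9153M .
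\end{equation}
Neither bound can be improved. The first is approached for $a=M$ and
$e\to1$, since $p>(1+e)M$. The second is approached by circular orbits as
$a\to a_c(0)$.

\section{Evolution of $\bm{\Omega_\theta}$: circular orbits}
\label{sec:circ}

The waves from a bound orbit have frequencies
$m\Omega_\phi+k\Omega_\theta+n\Omega_r$ with integer $m$, $k$ and $n$. For
an inclined orbit, $\Omega_\theta$ is thus the spacing between harmonics of
adjacent $k$. It is given by \cite{DH}
\begin{equation}
\Omega_\theta=\frac{\Upsilon_\theta}{\Gamma},\qquad
\Gamma=\langle T\rangle+a\langle L-aE\sin^2\theta\rangle,
\label{Om}
\end{equation}
where $\Upsilon_\theta$ is the polar frequency in Mino time and the brackets
are Mino-time averages. The quantities $x$, $\Upsilon_\theta$ and
$\langle\sin^2\theta\rangle$ are determined by Eq.~(\ref{geoth}) alone. They
are smooth functions of $(E,L,K)$, including on the separatrix.

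We work in the adiabatic approximation \cite{Mino}, with an overdot denoting
$d/dt$. We assume that $\dot E$, $\dot L$ and $\dot K$ stay bounded, and that
at a time $t_f$ the inspiral reaches a marginally stable orbit with
$r_p>r_+$, eccentricity $e_f$ and inclination $\theta_f$. By
Sec.~\ref{sec:spin}, this final orbit is NHS exactly when
\begin{equation}
a>a_c(e_f)\quad\mbox{and}\quad\theta_f<\theta_C(a,e_f).
\label{final}
\end{equation}

A circular orbit stays circular under radiation reaction \cite{KO}, and its
radius obeys
\begin{equation}
\dot r\,\partial_rE=\dot E-\dot x\,\partial_xE .
\label{rdot}
\end{equation}
We assume that the right side stays below a negative constant near $t_f$.
By Eq.~(\ref{Kx}), this holds whenever the energy loss rate is bounded away
from zero and the inclination does not decrease. That is the behavior found
with Teukolsky fluxes in Ref.~\cite{BHR}.

Changing the radius at fixed $x$ moves the tangent line $P$. With
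$F_{ss}\equiv\partial^2F/\partial s^2$, the changes satisfy
\begin{equation}
dE=F_{ss}\,ds+\partial_KE\,dK,\qquad
\partial_KH\,dK=\Sigma F_{ss}\,ds .
\end{equation}
So $\partial_rE$ is a positive multiple of $F_{ss}$, and hence of $-R''$. It
tends to zero from above as $t\to t_f$, and Eq.~(\ref{rdot}) gives the
familiar divergence $\dot r\to-\infty$.

For a circular orbit $\langle T\rangle=T(r)$, and this is the only place
where $r$ enters Eq.~(\ref{Om}) other than through $(E,L,K)$. Therefore
\begin{equation}
\dot\Omega_\theta=-\frac{\Omega_\theta}{\Gamma}\,T'(r)\,\dot r+O(1).
\end{equation}
The sign of the divergent term is set by $T'$, which also sets the sign in
Eq.~(\ref{main}). It follows that \emph{$\dot\Omega_\theta\to-\infty$ if the
final orbit is NHS, and $\dot\Omega_\theta\to+\infty$ if it is neither NHS
nor critical.}

The same reasoning gives
$d\Omega_\theta/dr=-\Omega_\theta T'/\Gamma$ at the ISCO, along the sequence
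of equatorial circular orbits. The vertical epicyclic frequency therefore
increases outward from the ISCO exactly when $a>a_c(0)$. This identifies the
value $0.952$ of Ref.~\cite{TS} with the algebraic number (\ref{a0}).

The divergence itself is cut off by the transition to plunge, which occupies
a range $\Delta r/M\sim(\mu/M)^{2/5}$ for a body of mass $\mu$ \cite{OT}.
The stretch of the adiabatic trajectory on which $\dot\Omega_\theta<0$ does
not depend on $\mu$. For small enough mass ratio the reverse chirp thus
begins before the transition, and lasts for a number of cycles proportional
to $M/\mu$.

\section{Evolution of $\bm{\Omega_\theta}$: non-circular orbits}
\label{sec:ecc}

Now let the final orbit be NHS with $e_f>0$. We first show that on this
orbit
\begin{equation}
T(r)<T(r_p)\quad\mbox{for}\quad r_p<r\le r_a .
\label{Tmax}
\end{equation}
The function $\omega$ of Eq.~(\ref{omega}) is decreasing and has positive
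mean, so $\omega(r_p)>0$. On the separatrix $P$ is tangent to $F$ at $r_p$,
and hence $T'(r_p)=(s/G)'_p<0$. Consider the quartic
\begin{equation}
N(r)\equiv sP-T_p\Delta=\Delta\,(T-T_p).
\end{equation}
Its leading coefficient is $E>0$ and it has no cubic term. We have
$N(0)=a^2\{P(0)-T_p\}<0$, because $P(0)<P_p<T_p$. Also $N(r_p)=0$,
$N'(r_p)<0$ and $N(r_a)<0$. Besides $r_p$, therefore, $N$ has one root in
$(0,r_p)$ and one beyond $r_a$. Its roots sum to zero, so the fourth is
negative. No root is left in $(r_p,r_a]$, which proves Eq.~(\ref{Tmax}).

For the orbits traversed before $t_f$, define
\begin{equation}
\Lambda\equiv\int_{r_p}^{r_a}\frac{dr}{\sqrt R},\qquad
I\equiv\int_{r_p}^{r_a}\frac{T_p-T}{\sqrt R}\,dr,
\end{equation}
and let $\Gamma_p>0$ be $\Gamma$ with $\langle T\rangle$ replaced by $T_p$.
Then $\Gamma=\Gamma_p-I/\Lambda$, which gives the exact relation
\begin{equation}
\Omega_\theta=\frac{\Upsilon_\theta}{\Gamma_p}
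+\frac{\Omega_\theta}{\Gamma_p}\,\frac{I}{\Lambda}.
\label{split}
\end{equation}
As the gap $\epsilon\equiv r_p-r_3$ closes, $\Lambda$ diverges like
$\ln(M/\epsilon)$. This is the usual zoom-whirl behavior \cite{GK}. The
integral $I$ converges to its value on the separatrix, by dominated
convergence, since $T_p-T=O(r-r_p)$ and $r-r_3\ge r-r_p$. That value is
positive by Eq.~(\ref{Tmax}).

The first term in Eq.~(\ref{split}) is smooth in $(E,L,K,r_p)$ and tends to
$\Omega_\theta(t_f)$. The coefficients of $R$ differ from their final values
by $O(t_f-t)$, so $r_p$, which becomes a double root, differs from its final
value by $O(\sqrt{t_f-t})$. The first term is therefore
$\Omega_\theta(t_f)+O(\sqrt{t_f-t})$.

In place of the assumption following Eq.~(\ref{rdot}), we now assume that
$\epsilon$ is bounded below by a constant times some power of $t_f-t$. This
holds, for example, if $\dot\epsilon$ stays below a negative constant. Then
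$\Lambda$ grows at most logarithmically in $t_f-t$, and the second term in
Eq.~(\ref{split}) dominates. For some $C>0$ and all $t$ close to $t_f$,
\begin{equation}
\Omega_\theta(t)-\Omega_\theta(t_f)\;\ge\;\frac{C}{\ln[M/(t_f-t)]} .
\end{equation}
Thus \emph{an eccentric inspiral that ends on an NHS orbit approaches its
final polar frequency from above, with infinite slope at $t_f$.} For a
Schwarzschild hole, by contrast, $T=Er^3/(r-2M)$ increases throughout the
orbit, so $I<0$ and the final frequency is approached from below. We do not
claim a converse for $e_f>0$, since $I>0$ is a weaker requirement than
$T_p>T_a$.

\section{Conclusions}
\label{sec:concl}

We have determined the nearly horizon-skimming orbits of a Kerr black hole
for all values of the spin, eccentricity and inclination. They are singled
out by the double inequality (\ref{window}), and they are the orbits whose
polar motion is slower at periastron than at apastron. The threshold
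$0.9524M$ and the limit $p\simeq2M$ observed in Ref.~\cite{BHR} are now
proved as sharp bounds. The single threshold is replaced by an explicit one
for each eccentricity and inclination.

The function that decides whether an orbit is NHS also controls the polar
frequency near the separatrix. Under the assumptions stated in
Secs.~\ref{sec:circ} and~\ref{sec:ecc}, condition (\ref{final}) implies that
the adiabatic inspiral ends with a reverse chirp of $\Omega_\theta$. For a
circular inspiral, a final reverse chirp in turn requires $a\ge a_c(0)$.
This revises the conclusion of Ref.~\cite{BHR} that the class is unlikely to
have a peculiar signature.

Two questions remain open. We have not proved that radiation reaction
increases the inclination of NHS orbits, for which the evidence is still
numerical. Nor have we estimated whether LISA could resolve the reverse
chirp at a given mass ratio. That requires the fluxes and mode amplitudes,
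together with a model of the transition to plunge.

\appendix*
\section{}

Here we prove the three monotonicity statements used in
Secs.~\ref{sec:nhs} and~\ref{sec:spin}.

\subsection{$K/p^2$ decreases with $p$}

We first show that stable and marginally stable orbits satisfy
\begin{equation}
\zeta<r_p^2/3,\qquad \zeta<K/4 .
\label{zb}
\end{equation}
This is trivial for $\zeta=0$. Otherwise $Q>0$, and the four roots $r_j$ of
$R$ are positive. Modulo $\pi$, the phase of $R(i\xi)$ is $-\Psi(\xi)$,
where $\Psi(\xi)\equiv\sum_j\arctan(\xi/r_j)$. This function is strictly
concave and increases from $0$ to $2\pi$ for $\xi>0$. Since
$R(i\sqrt K)=c^2$ is real, $\Psi(\sqrt K)=\pi$. Since $\zeta<K$,
Eq.~(\ref{Rim}) then gives $\Psi(\sqrt\zeta)=\pi/2$. Three of the roots are
at most $r_p$, so $3\arctan(\sqrt\zeta/r_p)<\pi/2$, which is the first
bound. Concavity gives $\Psi(2\sqrt\zeta)<\pi$, which is the second.

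By dimensional analysis, the claim about $K/p^2$ is equivalent to saying
that $K$ increases when $M$ and $a$ are scaled up together at fixed $r_p$,
$r_a$ and $x$. In view of Eq.~(\ref{HK}), we need ${\cal D}H<0$, where
${\cal D}\equiv M\partial_M+a\partial_a$. We have
\begin{gather}
{\cal D}F=F-J,\qquad J\equiv r(r-M)\sqrt{w/\Delta},\nonumber\\
{\cal D}\zeta=2\zeta,\qquad {\cal D}(axB)=axB-ax\zeta/B .
\end{gather}
The chord of $J$, extended to $r^2=-\zeta$, takes the value
$-\Sigma_p\Sigma_a[J/\Sigma]$. Using $H=0$ and Eq.~(\ref{cB}), we obtain
\begin{equation}
{\cal D}H=\Sigma_p\Sigma_a[J/\Sigma]-\zeta\Big(E+\frac{c}{B^2}\Big).
\end{equation}
It suffices to show that $J/\Sigma$ decreases for $r\ge r_p$. Its square is
the product of $(r-M)^2/\Delta$, which is nonincreasing, and
$r^2w/\Sigma^2$. The derivative of the latter has the sign of
$2r^2\zeta+K\zeta-Kr^2$. By Eq.~(\ref{zb}) this is less than
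$Kr^2(\frac12+\frac13-1)<0$.

\subsection{$a_c$ increases with $e$}

Set $u=u_c$, so that $u\ge u_0>1/5$, and recall that $0<\nu\le1/2$. Define
\begin{equation}
\delta\equiv\nu^2(1+u),\qquad Z\equiv1+\frac{\delta^2}{1-\nu}.
\end{equation}
At $K=\rho/\alpha$ we have $w_p/w_a=2\nu^2/(1-\nu)$, so Eq.~(\ref{ratio})
gives $(1+u)f=2Z$. The cubic (\ref{cubic}) can be rearranged as
$(1+u)(1-\delta)^2=2uZ$. Hence
\begin{equation}
\frac{a_c}{M}=\sqrt u\,f=\frac{(1-\delta)^2}{\sqrt u}
=\frac{2\sqrt u}{1+u}\,Z,
\label{forms}
\end{equation}
which proves the formula in Eq.~(\ref{ac}). For small $\nu$ the cubic gives
$1-u=8\nu^2+O(\nu^4)$. Then $2\sqrt u/(1+u)=1-8\nu^4+O(\nu^6)$ and
$Z=1+4\nu^4+O(\nu^5)$, and Eq.~(\ref{asym}) follows.

Suppose that $da_c/d\nu=0$ somewhere. The middle form in Eq.~(\ref{forms})
and the definition of $\delta$ would then give
\begin{equation}
du=-\frac{4u\,d\delta}{1-\delta},\qquad
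\frac{2\,d\nu}{\nu}=\frac{1-\delta+4u\nu^2}{1-\delta}\,
\frac{d\delta}{\delta}.
\end{equation}
The last form in Eq.~(\ref{forms}) would give
$dZ=-Z(1-u)\,du/\{2u(1+u)\}$. Substitute for $du$ and $d\nu$, multiply by
$(1-\delta)(1-\nu)/(2\delta\,d\delta)$, and eliminate $1-u$ with the cubic.
The result is
\begin{multline}
Z\,\{(1-\nu)(2-\nu^2)+u\nu^2(1+\nu)\}\\
=1-\delta+\frac{\nu\,(1-\delta+4u\nu^2)}{4(1-\nu)} .
\end{multline}
But $Z>1$ and $\nu/(1-\nu)\le1$, so the left side exceeds the right by more
than
\begin{multline}
\tfrac34-2\nu+\tfrac14\nu^2+\nu^3+u\nu^2\big(\tfrac54+\nu\big)\\
>\tfrac34-2\nu+\tfrac12\nu^2+\tfrac65\nu^3\ge\tfrac1{40}.
\end{multline}
The last step holds because the polynomial decreases on $[0,1/2]$. So $a_c$
has no stationary point. Since $a_c(0)<M$ and $a_c\to M$ as $e\to1$, it is
strictly increasing.

\subsection{$\theta_C$ increases with $a$}

Fix $\rho$, take $r_p=1$, and let $u>u_c$. Since $a/M$ increases with $u$
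and $\sin^2\theta_C=\zeta/u$, we must show that $d\ln\zeta/d\ln u>1$.

Equations (\ref{r4}) and (\ref{thC}) can be written as
\begin{equation}
K=\frac{\rho+\beta r_4}{\alpha+r_4},\qquad
r_4=\frac{\zeta(\beta-\zeta)}{\rho-\alpha\zeta}.
\end{equation}
The first relation gives $0<d\ln K/d\ln r_4<1$. The second gives
\begin{equation}
0<\frac{d\ln r_4}{d\ln\zeta}=1+\frac{\alpha r_4-\zeta}{\beta-\zeta}<2,
\end{equation}
because $\zeta<1/3$ and $\alpha r_4<\alpha\le\beta$. Thus
$0<d\ln K/d\ln\zeta<2$.

Every term in the $u$-derivative of Eq.~(\ref{Kcrit}) is positive. Keeping
only the one that comes from the factor $1-u$, we get
\begin{equation}
u\,\frac{dK}{du}>\frac{u\,(1+\rho)^2\,w_a^2}{(1+u)^2\,\sigma}
\ge\frac{16\,uK}{(1+u)^3}.
\end{equation}
Here we used $w_a^2\ge4\rho^2K$, $\sigma\le\rho^2(1+u)$ and
$(1+\rho)^2\ge4$. Finally $8u-(1+u)^3=(1-u)(u^2+4u-1)>0$, because
$u>u_0>\sqrt5-2$. Hence $d\ln K/d\ln u>2$, and the claim follows.

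\end{document}
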